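\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{condition}{Condition}[section]
\newcommand{\M}{{\cal M}^m}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\pf}{\noindent{\bf Proof.} }
\def\qed{\hfill\mbox{\rule{0.5em}{0.5em}}\medskip}
\begin{document}

\begin{center}
{\Large\bf Moment matching, orthogonal polynomials, and Chebyshev's problem for sums}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Chebyshev--Markov--Stieltjes inequalities describe how well $2m$ moments determine a distribution function. We consider the same problem for a sum of $n$ independent variables, of which only the first $2m$ moments are known. For each of the classical families we find the exact order of the worst error, uniformly in $m$ and $n$. For Gamma and Beta moments the error is governed by the zeros of the orthogonal polynomials near the edge of the support. Over a polynomially long range of $n$ it decays at a higher power of $n$ than the Berry--Esseen rate, although no smoothness is assumed. For normal moments the best constant in the Berry--Esseen inequality is asymptotic to $\sqrt{\pi/(8m)}$, and is approached if and only if $\log n=o(m)$. For much larger $n$ it is replaced by a strictly smaller constant, which we express through elliptic integrals.
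\end{abstract}

\section{Introduction}

Goldstein and Reinert \cite{GR05} attached to the orthogonal polynomials of a random variable $Z$ a sequence of distributional transformations. The $m^{th}$ of these acts on the class
$$
\M=\{X: EX^j=EZ^j,\ 0\le j\le 2m\}.
$$
They studied the Normal, Gamma, Poisson, Binomial and Beta-type cases, and the action of the transformations on independent sums. Behind such constructions lies the expectation that a sum is better approximated when its summands match more moments. We ask exactly how much the matching is worth when the quantities to be approximated are probabilities.

Let $Z_1,\ldots,Z_n$ be independent copies of $Z$, and set
$$
\Delta_{m,n}=\sup\,\sup_{x\in\R}\,\bigl|P(X_1+\cdots+X_n\le x)-P(Z_1+\cdots+Z_n\le x)\bigr|.
$$
The first supremum is over all independent $X_1,\ldots,X_n\in\M$. These may be discrete, may have different laws, and may leave the support of $Z$. We write $\asymp$ for two-sided bounds whose constants depend only on the law of $Z$.

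Theorem \ref{main} and its corollaries show that, uniformly in $m\ge2$ and $n$,
\begin{equation}\label{rates}
\Delta_{m,n}\asymp
\begin{cases}
\dfrac1{\sqrt{mn}}\left(\dfrac1{n^{1/(2\lambda)}}+\dfrac1{\sqrt m}\right)&\mbox{for Gamma}(\lambda),\\[4mm]
\dfrac1{m\sqrt n}\left(\dfrac1{n^{1/(2\lambda)}}+\dfrac1m\right)&\mbox{for Beta}(\lambda,\lambda'),\ \lambda\le\lambda'.
\end{cases}
\end{equation}
Here $n\ge1$ is arbitrary if $\lambda\ge1/2$, and $n>1+1/\lambda$ otherwise. For the uniform law, for instance, the error has order $1/(mn)$ for all $n\le m^2$. Thus moments alone improve the power of $n$. One rule gives both lines of (\ref{rates}): the error is $n^{-1/2}$ times the spacing of the zeros of the $m^{th}$ orthogonal polynomial at the smallest of $n$ observations.

The normal law has no edge, and there the order is $(mn)^{-1/2}$ throughout. A transition appears in the constant instead. Theorem \ref{normal} gives, as $m\to\infty$,
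\begin{equation}\label{constants}
\sqrt{8\pi mn}\,\Delta_{m,n}\longrightarrow
\begin{cases}
\pi&\mbox{if and only if }\log n=o(m),\\
\alpha_*&\mbox{if }\log n\ge\gamma_0m,
\end{cases}
\end{equation}
where $\gamma_0$ is an absolute constant and $\alpha_*<\pi$ is explicit, numerically about $2.34$. The largest span of a lattice law in $\M$ is asymptotic to $\alpha_*/\sqrt m$. Esseen's conjecture says that under three moments the best Berry--Esseen constant is the one produced by lattice laws as $n\to\infty$; see \cite{Esseen}, and \cite{HC} for recent progress. By (\ref{constants}), the corresponding statement for $\M$ is false for all large $m$.

Two ends of the problem are classical. The case $n=1$ is the subject of the inequalities of Chebyshev, Markov and Stieltjes \cite{Szego}, on which Chebyshev based his work on the central limit theorem \cite{Cheb}. For fixed $m\ge2$ the Berry--Esseen theorem gives the rate $n^{-1/2}$, and lattice summands show that it cannot be improved. Faster rates under moment matching are known for smooth test functions \cite{GR97,Gaunt}, and for summands satisfying Cram\'er's condition, a density bound or a Poincar\'e inequality \cite{Bobkov,Johnston,Fathi}.

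The closest earlier result is Mattner's inequality \cite{Mattner}, which multiplies $n^{-1/2}$ by Zolotarev distances between one summand and the normal. For identically distributed summands, the upper bound of order $(mn)^{-1/2}$ in the normal case can be derived from it and the classical estimates for $n=1$. In that case our contribution is (\ref{constants}). We know of no earlier form of (\ref{rates}) or (\ref{constants}). We do not determine the constants in (\ref{rates}), or the limit in (\ref{constants}) when $(\log n)/m$ tends to a point of $(0,\gamma_0)$.

Section \ref{general} contains upper and lower bounds for a general $Z$. In Section \ref{orth} we obtain their hypotheses from properties of orthogonal polynomials. Section \ref{special} takes up the Hermite, Laguerre, Charlier, Krawtchouk and Gegenbauer systems.

\section{Sums in General}\label{general}

We write $F_X$ and $\varphi_X$ for the distribution function and characteristic function of $X$. The letters $c,C$ denote positive constants which may change from line to line, and do not depend on $m$, $n$ or $X$. The identity
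\begin{equation}\label{norm}
2(1-|\varphi_X(t)|)=\min_\theta E|e^{itX}-e^{i\theta}|^2
\end{equation}
shows that $\sqrt{1-|\varphi_X(t)|}$ is an even, subadditive function of $t$.

We use the smoothing inequality with its best leading constant; see \cite{Prawitz} and \cite[Theorem 13]{Vaaler}. If $V$ has a density bounded by $M$, then for every $W$ and every $T>0$,
$$
\|F_W-F_V\|_\infty\le\frac{\pi M}T+C\int_0^T|\varphi_W(t)-\varphi_V(t)|\,\frac{dt}t,
$$
with $C$ absolute. Put
$$
D(t)=\sup_{X\in\M}|\varphi_X(t)-\varphi_Z(t)|,\qquad \rho_X=\max(|\varphi_X|,|\varphi_Z|).
$$
The difference $|\prod_i\varphi_{X_i}-\varphi_Z^n|$ is at most $2\prod_i\rho_{X_i}$. By telescoping it is also at most $D\sum_i\prod_{j\ne i}\rho_{X_j}$. By the arithmetic-geometric mean inequality it is therefore at most $2\min(1,nD)\,n^{-1}\sum_j\rho_{X_j}^{n-1}$. Hence, if $M_n$ bounds the density of $Z_1+\cdots+Z_n$,
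\begin{equation}\label{smooth}
\Delta_{m,n}\le\frac{\pi M_n}T+C\sup_{X\in\M}\int_0^T\min\{1,nD(t)\}\,\rho_X(t)^{n-1}\,\frac{dt}t .
\end{equation}

\begin{theorem}\label{upper}
Suppose that $Z$ has a moment generating function finite near zero, and that $\int|\varphi_Z|^p<\infty$ for an integer $p\ge2$. Let $\lambda>0$, $m\ge2$ and $1/m\le\eta\le1$. Assume that every $X\in\M$ satisfies
\begin{equation}\label{close}
\|F_X-F_Z\|_1+\|F_X-F_Z\|_2\le C_0\eta
\end{equation}
and
\begin{equation}\label{gap}
1-|\varphi_X(t)|\ge c_0\min\{t^2,1,(\eta t)^{-2\lambda}\}\qquad\mbox{for }0<t\le c_0\eta^{-2}.
\end{equation}
Then for all $n\ge p+1$,
$$
\Delta_{m,n}\le\frac{C\eta}{\sqrt n}\left(n^{-1/(2\lambda)}+\eta\right),
$$
where $C$ depends only on $p,\lambda,c_0,C_0$ and the law of $Z$.
\end{theorem}

We must integrate up to frequencies where $|\varphi_X|^n$ need not be small. What makes this possible is that such frequencies are sparse, as in Hal\'asz's level set argument \cite{Halasz}.

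\medskip
\pf Let $R=\min\{n^{1/(2\lambda)},1/\eta\}$ and $T=c_0R/\eta$. We bound each part of (\ref{smooth}) by $C\eta/(R\sqrt n)$. As $|\varphi_Z|^p$ is integrable, $|\varphi_Z|$ is bounded away from one outside every neighborhood of zero, and $\int|\varphi_Z|^n\le Cn^{-1/2}$. So we may take $M_n\le Cn^{-1/2}$, which handles the first term.

Choose $t_1\in(0,1]$ with $Ee^{2t_1|Z|}<\infty$. For $0\le t\le t_1$, Taylor's formula gives
$$
D(t)\le\frac{2t^{2m}EZ^{2m}}{(2m)!}\le C\left(\frac t{2t_1}\right)^{2m}\le C\eta^2t^3 .
$$
Since $Z$ itself belongs to $\M$, (\ref{gap}) gives $\rho_X(t)\le e^{-c_0t^2}$ for $t\le\min(t_1,T)$. This range therefore contributes at most $C\eta^2n^{-1/2}$, which suffices because $R\le1/\eta$.

Fix $u_1>0$ with $4u_1<c_0t_1^2$ and $\sup_{t\ge t_1}|\varphi_Z(t)|<1-u_1$. For $0<u\le u_1$ let
$$
B_u=\{t\in[t_1,T]:1-|\varphi_X(t)|\le u\}.
$$
On $[t_1,T]\setminus B_{u_1}$ we have $\rho_X\le1-u_1$. By (\ref{close}), $D(t)\le C_0\eta t$, and Plancherel's identity gives
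$$
\int_0^T\rho_X^p\le C\int|\varphi_Z|^p+C\int_0^T|\varphi_X-\varphi_Z|^2\le C+CT^2\|F_X-F_Z\|_2^2\le CR^2 .
$$
This set thus contributes at most $Cn\eta R^2(1-u_1)^{n-1-p}$, which suffices because $R\le n^{1/(2\lambda)}$.

It remains to treat $B_{u_1}$, where $\rho_X=|\varphi_X|$. Put $T_u=\eta^{-1}(c_0/4u)^{1/(2\lambda)}$. By (\ref{gap}), any $t\in[0,T]$ with $1-|\varphi_X(t)|\le4u$ satisfies
\begin{equation}\label{either}
t\le2\sqrt{u/c_0}\qquad\mbox{or}\qquad t\ge T_u .
\end{equation}
In particular $B_u\subset[T_u,T]$. By subadditivity, (\ref{either}) also applies to the distance between any two points of $B_u$. So $B_u$ meets each half open interval of length $T_u$ in a set of diameter at most $C\sqrt u$. At most $T/T_u$ such intervals cover $B_u$, and hence
$$
\int_{B_u}\frac{dt}t\le\frac{C\sqrt u\,T}{T_u^2}\le C\eta R\,u^{1/2+1/\lambda}.
$$
It follows that
$$
\int_{B_{u_1}}|\varphi_X|^{n-1}\frac{dt}t\le\int_0^\infty(n-1)e^{-(n-1)u}\int_{B_{\min(u,u_1)}}\frac{dt}t\,du\le C\eta R\,n^{-1/2-1/\lambda}.
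$$
Since $R^2\le n^{1/\lambda}$, the proof is complete. \qed

Our lower bounds come from members of $\M$ which lie on a lattice with high probability. To correct the moments of a candidate law we use a duality argument familiar from positive quadrature; compare \cite{MNW}.

\begin{lemma}\label{correct}
Let $\nu$ be a finite positive measure with $2m$ finite moments, such that
$$
\left|EQ(Z)-\int Q\,d\nu\right|\le\frac12\int|Q|\,d\nu
$$
for all real polynomials $Q$ of degree at most $2m$. Then some $X\in\M$ has law bounded by $3\nu/2$.
\end{lemma}

\pf By the Hahn--Banach theorem in $L^1(\nu)$, there is a function $f$ with $|f|\le1/2$ and $EQ(Z)=\int Q(1+f)\,d\nu$ for all such $Q$. Give $X$ the law $(1+f)\nu$. \qed

\begin{lemma}\label{atom}
Let $Z$ have a continuous distribution, and suppose that some $X\in\M$ satisfies $P(X\notin s\Z)\le1/(2n)$, where $0<s\le1$. Then $\Delta_{m,n}\ge cs/\sqrt n$.
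\end{lemma}

\pf The sum of $n$ independent copies of $X$ lies in $s\Z$ with probability at least $1/2$. It lies within two standard deviations of its mean with probability at least $3/4$. So it has an atom of mass at least $cs/\sqrt n$, whereas $Z_1+\cdots+Z_n$ has no atoms. \qed

\section{Bounds using orthogonal polynomials}\label{orth}

In this section $Z$ has a density $w$ on an interval $I$, of one of two types:
\begin{align*}
I&=[-1,1],& w(x)&\asymp(1+x)^{\lambda-1}(1-x)^{\lambda'-1},& \eta&=1/m,\\
I&=[0,\infty),& w(x)&\asymp x^{\lambda-1}e^{-x},& \eta&=1/\sqrt m,
\end{align*}
where $0<\lambda\le\lambda'$. Let $d(x)$ be the distance from $x$ to the nearest endpoint of $I$, and let
$$
h(x)=\eta\sqrt{d(x)}+\eta^2 .
$$
Let $x_1<\cdots<x_m$ be the zeros of the $m^{th}$ orthogonal polynomial of $Z$. The following condition, verified in Section \ref{special}, says that $h$ is the scale which polynomials of degree comparable to $m$ resolve.

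\begin{condition}\label{cond}
There is a constant $A\ge1$ with the following properties.
\begin{enumerate}
\item[(i)] For all large $m$ and all $x\le1/\eta$, every closed subinterval of $I$ of length $Ah(x)$ with $x$ as an endpoint contains at least two of the zeros.
\item[(ii)] For all $m$ and all polynomials $Q$ of degree at most $2m$,
$$
E\,h(Z)|Q'(Z)|\le A\,E|Q(Z)|.
$$
\end{enumerate}
\end{condition}

\begin{theorem}\label{main}
Under Condition \ref{cond}, uniformly over $m\ge2$ and $n>1+1/\lambda$,
\begin{equation}\label{mainrate}
\Delta_{m,n}\asymp\frac\eta{\sqrt n}\left(n^{-1/(2\lambda)}+\eta\right).
\end{equation}
If $\lambda\ge1/2$ this holds for all $n\ge1$. The lower bound is achieved by identically distributed summands.
\end{theorem}

\pf We begin with the upper bound. Fourth moments are fixed on $\M$, so the Berry--Esseen theorem gives $\Delta_{m,n}\le Cn^{-1/2}$. We may therefore assume that $m$ is large.

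Let $\Lambda_j$ be the sum of the first $j$ weights of the Gauss quadrature with nodes $x_1,\ldots,x_m$. The Chebyshev--Markov--Stieltjes inequalities \cite[Section 3.41]{Szego} state that every $X\in\M$ satisfies
$$
P(X\le x_j)\le\Lambda_j\le P(X<x_{j+1}),\qquad 1\le j<m .
$$
Apply them to both $X$ and $Z$, and use (i). For $x\in I$ with $x\le1/\eta$ we obtain
\begin{equation}\label{cms}
F_Z(x-Ah(x))\le P(X<x)\le P(X\le x)\le F_Z(x+Ah(x)).
\end{equation}
If $x\pm Ah(x)$ falls outside $I$, the corresponding inequality is trivial.

We next verify (\ref{close}). For a large constant $C_1$, the conditions $d(x)\ge C_1\eta^2$ and $x\le1/\eta$ give $Ah(x)\le\min\{d(x)/2,1\}$. At such points of $I$, (\ref{cms}) yields
\begin{equation}\label{local}
|F_X(x)-F_Z(x)|\le C\eta\sqrt{d(x)}\,w(x),
\end{equation}
and $\sqrt d\,w$ lies in $L^1\cap L^2$. The points with $d(x)<C_1\eta^2$ form a set of length $O(\eta^2)$. For $x>1/\eta$ we have $|F_X(x)-F_Z(x)|\le EZ^2/x^2$.

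To control $X$ outside $I$, let $L(x)=\prod_{j\ge2}(x-x_j)/(x_1-x_j)$. Then $EL(X)^2=\Lambda_1\le1$, and $L(x)^2\ge2(x_1-x)/(x_2-x_1)$ for $x\le x_1$. By (i) at the left endpoint,
$$
\int_{-\infty}^{x_1}F_X=E(x_1-X)^+\le\frac{x_2-x_1}2\le A\eta^2 .
$$
The right endpoint, if there is one, is treated in the same way. These estimates give (\ref{close}).

For (\ref{gap}), first let $20\pi\le t\le c_1\eta^{-2}$ with $c_1$ small. Set
$$
\delta=\min\{1/4,(4A\eta t)^{-2}\},\qquad J=\inf I+[\delta,2\delta].
$$
Then $\delta t\ge5\pi$, and $Ah\le1/t$ on $J$. For any $\theta$, the interval $J$ contains at least $c\delta t$ disjoint intervals $[x,x+\pi/t]$ on which the function $y\mapsto\cos(ty-\theta)$ is nonpositive. For each of them, (\ref{cms}) gives
$$
P\left(x\le X\le x+\frac\pi t\right)\ge P\left(x+\frac1t\le Z\le x+\frac{\pi-1}t\right)\ge\frac{c\,\delta^{\lambda-1}}t .
$$
Summing and using (\ref{norm}), we find
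$$
1-|\varphi_X(t)|\ge c\delta^\lambda\ge c\min\{1,(\eta t)^{-2\lambda}\}.
$$
For $0<t<20\pi$, take an integer $j$ with $20\pi\le jt\le40\pi$. Subadditivity gives $1-|\varphi_X(t)|\ge j^{-2}(1-|\varphi_X(jt)|)\ge ct^2$. This proves (\ref{gap}).

By the Hausdorff--Young inequality, $\varphi_Z\in L^p$ whenever $p\ge2$ and $p>1/\lambda$. Theorem \ref{upper} now gives the upper bound for all $n\ge3$ with $n>1+1/\lambda$. When $\lambda\ge1/2$, the function $\sqrt d\,w$ is bounded and $P(d(Z)\le C\eta^2)=O(\eta)$. So (\ref{cms}), (\ref{local}) and the tail bound above give $\Delta_{m,1}\le C\eta$. The finitely many remaining values of $n$ are covered by $\Delta_{m,n}\le n\Delta_{m,1}$.

We turn to the lower bound. For a small constant $\epsilon$ put
$$
\delta=\epsilon n^{-1/\lambda},\qquad s=\epsilon(\eta\sqrt\delta+\eta^2).
$$
Let $x^\circ=x$ if $d(x)<\delta$. Otherwise obtain $x^\circ$ by rounding $x$ to $s\Z$, toward zero if $I=[-1,1]$ and upward if $I=[0,\infty)$.

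Fix $y$, and consider the points $x$ for which $y$ lies strictly between $x$ and $x^\circ$. If there are any, then $d(y)\ge\delta$, and so $s\le\epsilon h(y)$. All such $x$ lie within distance $s$ of $y$, on the side of the nearest endpoint. Their total probability is at most $Cs\,w(y)$, because
$$
\int_{(v-s)^+}^vu^{\beta-1}du\le C_\beta\,s\,v^{\beta-1}\qquad\mbox{for all }v,\beta>0 .
$$
Fubini's theorem and (ii) now show that, for $Q$ of degree at most $2m$,
$$
E|Q(Z^\circ)-Q(Z)|\le C\epsilon\,E\,h(Z)|Q'(Z)|\le\frac13E|Q(Z)|
$$
once $\epsilon$ is small. This also gives $E|Q(Z^\circ)|\ge\frac23E|Q(Z)|$, so Lemma \ref{correct} applies to the law of $Z^\circ$. It yields $X\in\M$ with
$$
P(X\notin s\Z)\le\frac32P(d(Z)<\delta)\le\frac{C\epsilon^\lambda}n\le\frac1{2n}.
$$
Lemma \ref{atom} completes the proof. \qed

No atom of $X_1+\cdots+X_n$ can exceed $2\Delta_{m,n}$. The proof therefore shows that $\Delta_{m,n}$ is comparable to the largest atom which the sum can have, as in the classical case $n=1$.

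\section{Special Orthogonal Polynomial Systems}\label{special}

We now go through the families of \cite{GR05}. The Laguerre and Gegenbauer cases follow from Theorem \ref{main}. The Hermite case needs separate arguments, which give exact constants.

\subsection{Hermite Polynomials}

Let $Z$ be standard normal, with density $\phi$ and distribution function $\Phi$, and put
$$
\alpha_{m,n}=\sqrt{8\pi mn}\,\Delta_{m,n}.
$$
We first define $\alpha_*$. For $0<k<1$ let ${\bf K}$ and ${\bf E}$ be the complete elliptic integrals of modulus $k$, and set
$$
a=\frac2{\sqrt{2{\bf E}/{\bf K}-1+k^2}},\qquad b=ka,\qquad \alpha(k)=\frac{2{\bf K}}a,
$$
$$
\kappa=\frac{a^2+b^2}2-2=a^2\left(1-\frac{\bf E}{\bf K}\right).
$$
Define $y_0>0$ by
\begin{equation}\label{y0}
\int_0^{y_0}\frac{y^2+\kappa}{\sqrt{(y^2+a^2)(y^2+b^2)}}\,dy=\frac\pi{\alpha(k)}.
\end{equation}
With $a_0=\sqrt{y_0^2+a^2}$ and $b_0=\sqrt{y_0^2+b^2}$, let
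$$
S(k)=\log\frac{a_0+b_0}{a_0-b_0}-\frac{a_0b_0}2 .
$$
The function $S$ is real analytic. As $k\to0$ it tends to $\log(7+4\sqrt3)-4\sqrt3<0$, and as $k\to1$ it equals ${\bf K}+O(1)$ and tends to infinity. So it changes sign at some $k_*$, and we put $\alpha_*=\alpha(k_*)$. The theorem shows that this number does not depend on the choice of sign change. Numerical evaluation, not used below, gives $\alpha_*\approx2.34$.

\begin{theorem}\label{normal}
As $m\to\infty$, the following hold.
\begin{enumerate}
\item[(a)] $\sup_n\alpha_{m,n}\to\pi$.
\item[(b)] For any sequence $n=n(m)$, $\alpha_{m,n}\to\pi$ if and only if $\log n=o(m)$.
\item[(c)] There is a constant $\gamma_0$ such that $\alpha_{m,n}\to\alpha_*$ uniformly over $n\ge e^{\gamma_0m}$. Also $\inf_n\alpha_{m,n}\to\alpha_*$, and $\alpha_*<\pi$.
\item[(d)] The supremum of the spans of lattice laws in $\M$ is $(\alpha_*+o(1))/\sqrt m$.
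\end{enumerate}
The same statements hold if the summands are required to be identically distributed.
\end{theorem}

The first two lemmas locate the frequency $2\sqrt m$ at which the moments cease to determine the characteristic function. Let
$$
J(\tau)=2\log(2/\tau)-1+\tau^2/4,
$$
which is positive for $0<\tau<2$.

\begin{lemma}\label{below}
For fixed $0<\tau<2$, we have $D(t)\le e^{-m(J(\tau)-o(1))}$ uniformly over $0\le t\le\tau\sqrt m$.
\end{lemma}

\pf Let $p=H_m/\sqrt{m!}$ be the orthonormal Hermite polynomial, and let $G_X(z)=E(z-X)^{-1}$. Since $(p(z)^2-p(x)^2)/(z-x)$ is a polynomial of degree $2m-1$ in $x$,
$$
p(z)^2\bigl(G_X(z)-G_Z(z)\bigr)=E\frac{p(X)^2}{z-X}-E\frac{p(Z)^2}{z-Z}.
$$
Weighting by $p^2$ produces probability laws, the ones from which the Hermite transformation is built in \cite{GR05}. So the right side has modulus at most $2/|\im z|$. For $\im z<0$ we also have $G_X(z)=i\int_0^\infty e^{-itz}\varphi_X(t)\,dt$. Fourier inversion along $\im z=-y\sqrt m$ therefore gives
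\begin{equation}\label{invert}
D(t)\le\frac{e^{m\tau y}}{\pi y}\int_{\R}\frac{dx}{|p(\sqrt m(x+iy))|^2}.
\end{equation}
The zeros of $p(\sqrt m\,\cdot)$ lie in $[-2,2]$, and their empirical law tends to the semicircle law $\sigma$. By Stirling's formula, uniformly on the line $\im z=y$,
$$
\frac1m\log|p(\sqrt m\,z)|^2=v(z)+o(1),\qquad v(z)=1+2\int\log|z-s|\,d\sigma(s).
$$
As $\sigma$ is symmetric and unimodal, $v(x+iy)\ge v(iy)$. Also $v(z)\ge2\log|z|-C$ for large $|z|$. So the integral in (\ref{invert}) is at most $e^{-m(v(iy)-o(1))}$. Finally,
$$
v(iy)=\int_0^y\bigl(\sqrt{s^2+4}-s\bigr)\,ds,
$$
and the choice $y=2/\tau-\tau/2$ makes $v(iy)-\tau y=J(\tau)$. \qed

\begin{lemma}\label{above}
Fix $\tau>2$ and let $s=2\pi/(\tau\sqrt m)$. For all large $m$ there is $X\in\M$ with $P(X\notin s\Z)\le e^{-cm}$, where $c$ depends on $\tau$.
\end{lemma}

\pf Let $Q$ be real, of degree at most $m$, with $EQ(Z)^2=1$. Differentiation has norm $\sqrt m$ on polynomials of degree at most $m$ in $L^2(\phi)$. Taylor's formula then gives $E|Q(Z+iy)|^2\le e^{2y\sqrt m}$ for $y\ge0$. For $t>2\sqrt m$, shift the line of integration by $iy$ with $y=t-2\sqrt m$, to get
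$$
|EQ(Z)^2e^{itZ}|\le e^{-ty+y^2/2+2y\sqrt m}=e^{-(t-2\sqrt m)^2/2}.
$$
Let $\nu$ give mass $s\phi(x)$ to each $x\in s\Z$. By Poisson summation,
$$
\left|\int Q^2d\nu-1\right|\le\epsilon:=2\sum_{l\ge1}e^{-m(l\tau-2)^2/2}.
$$
Consider the functional $P\mapsto EP(Z)-(1-\epsilon)\int P\,d\nu$ on polynomials of degree at most $2m$. It is at least $\epsilon^2$ on every such $Q^2$. Being positive definite, it is represented by a positive measure $\nu'$ \cite{Akhiezer}, whose mass is at most $1-(1-\epsilon)^2\le2\epsilon$. Give $X$ the law $(1-\epsilon)\nu+\nu'$. \qed

The next lemma decides when the exceptional probability can be removed altogether.

\begin{lemma}\label{lattice}
Fix $0<k<1$ and write $\alpha=\alpha(k)$ and $S=S(k)$.
\begin{enumerate}
\item[(i)] If $S<0$, then for all large $m$ some $X\in\M$ takes all its values in $(\alpha/\sqrt m)\Z$.
\item[(ii)] If $S>0$, then for all large $t$, all $m\ge(\alpha t/2\pi)^2$ and all $X\in\M$,
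$$
1-|\varphi_X(t)|\ge e^{-Ct^2}.
$$
One constant $C$ serves for all such $k$ in a compact subset of $(0,1)$, although how large $t$ must be depends on $k$.
\end{enumerate}
\end{lemma}

The proof uses the equilibrium measure of a quadratic potential under an upper bound on the density, found by Douglas and Kazakov \cite{DK}. The use of such constrained measures for polynomials on a lattice goes back to \cite{Rakhmanov,DS}. We derive the properties that we need.

\medskip
\pf Let $r(z)=\sqrt{(z^2-a^2)(z^2-b^2)}$, cut along $[-a,-b]\cup[b,a]$ and asymptotic to $z^2$. It is negative on $(-b,b)$ and on the imaginary axis. With primes denoting the complementary elliptic integrals, the standard evaluations and Legendre's relation give
\begin{equation}\label{periods}
\begin{split}
\int_0^b\frac{x^2-\kappa}{|r(x)|}\,dx&=a({\bf K}-{\bf E})-\frac{\kappa{\bf K}}a=0,\\
\int_b^a\frac{x^2-\kappa}{|r(x)|}\,dx&=a{\bf E}'-\frac{\kappa{\bf K}'}a=\frac\pi\alpha .
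\end{split}
\end{equation}
In particular $0<\kappa<b^2$. For $|x|\le a$ define
$$
g(x)=\frac1\pi\int_{\max(|x|,b)}^a\frac{s^2-\kappa}{|r(s)|}\,ds,
$$
and let $g=0$ elsewhere. Then $g=1/\alpha$ on $[-b,b]$, and $0\le g<1/\alpha$ off that interval. Put
$$
G(z)=\int\frac{g(s)\,ds}{z-s},\qquad u(z)=\int\log|z-s|\,g(s)\,ds,\qquad V(z)=u(z)-\re\frac{z^2}2 .
$$
By Cauchy's formula, $1-(z^2-\kappa)/r(z)$ is the Cauchy transform of $g'$. Thus
\begin{equation}\label{Gprime}
G'(z)-1=-\frac{z^2-\kappa}{r(z)},
\end{equation}
and expansion at infinity shows that $\int g=2$.

The function $\partial_xV=\re(G(z)-z)$ is continuous in the closed upper half plane, and vanishes on the imaginary axis. By (\ref{periods}) and (\ref{Gprime}) it is negative on $(0,b)$, zero on $[b,a]$ and negative on $(a,\infty)$. Hence, with $\ell=V(b)$,
\begin{equation}\label{realline}
V(x)\ge\ell\quad\mbox{for }|x|\le a,\qquad V(x)\le\ell\quad\mbox{for }|x|\ge b .
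\end{equation}
Being harmonic and bounded above, $\partial_xV$ is negative throughout the open first quadrant. So on each horizontal line in the upper half plane, $V$ decreases strictly with $|\re z|$.

On the imaginary axis, $\partial_yV$ starts from $\pi g(0)=\pi/\alpha$, and its derivative is the integrand in (\ref{y0}). It follows that
\begin{equation}\label{saddle}
G(z)-z+2\pi i/\alpha\quad\mbox{vanishes at $iy_0$, with negative derivative.}
\end{equation}
Integration by parts along the segments $[0,b]$ and $[0,iy_0]$ gives
\begin{equation}\label{height}
V(iy_0)-\ell-\frac{2\pi y_0}\alpha=\frac12\int_{-y_0^2}^{b^2}\frac{(v-\kappa)\,dv}{\sqrt{(a^2-v)(b^2-v)}}=S .
\end{equation}

Now let $\omega=\omega_m$ be monic polynomials with uniformly bounded real zeros, whose counting measures divided by $m$ tend to $g(x)\,dx$. Locally uniformly off the real axis, $m^{-1}\log|\omega|\to u$ and $m^{-1}\omega'/\omega\to G$. Truncating the logarithm from below shows that $m^{-1}\log|\omega|\le u+o(1)$ uniformly on compact real intervals. If the zeros $\xi_j$ are at least $c/m$ apart, then also
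\begin{equation}\label{deriv}
m^{-1}\log|\omega'(\xi_j)|=u(\xi_j)+o(1)\qquad\mbox{uniformly in }j .
\end{equation}
Indeed, the zeros within distance $\epsilon$ of $\xi_j$ contribute only $O(\epsilon\log(1/\epsilon))$. In the sums and integrals below, the bound $|\omega(z)|\le(C+|z|)^{3m}$ and the Gaussian factor make large $|\re z|$ negligible.

Let ${\cal L}=\xi+(\beta/m)\Z$, where $\beta=\beta_m\to\alpha$ and $\xi=\xi_m$ is arbitrary. For a real polynomial $P$, Poisson summation reads
\begin{equation}\label{poisson}
\frac\beta m\sum_{x\in{\cal L}}P(x)e^{-mx^2/2}=\int_\R P(x)e^{-mx^2/2}dx+2\,\re\sum_{l\ge1}{\cal A}_l(P),
\end{equation}
where
$$
{\cal A}_l(P)=\int P(z)\exp\left\{-\frac{mz^2}2+\frac{2\pi ilm(z-\xi)}\beta\right\}dz
$$
may be taken along any horizontal line. On $\im z=y_0$, (\ref{height}) shows that the integral of the modulus of the integrand of ${\cal A}_l(\omega)$ is at most
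\begin{equation}\label{alias}
e^{m(\ell+S+o(1))}\,e^{-2\pi(l-1)my_0/\beta}.
\end{equation}
This remains true if $\omega$ is multiplied by a fixed polynomial.

To prove (i), take $\beta=\alpha$ and $\xi=0$. Since $g\le1/\alpha$, strictly so on $b<|x|<a$, we can choose $\omega$ as above with $2m+1$ distinct zeros $\xi_j$ in ${\cal L}\cap[-a,a]$. Let $P$ have degree at most $2m$, and put $\|P\|=\sum_{x\in{\cal L}}|P(x)|e^{-mx^2/2}$. Lagrange interpolation, (\ref{deriv}) and (\ref{realline}) give, for $\im z=y_0$,
$$
|P(z)|\le\sum_j\frac{|P(\xi_j)|\,|\omega(z)|}{y_0|\omega'(\xi_j)|}\le\|P\|\,|\omega(z)|\,e^{-m(\ell-o(1))}.
$$
By (\ref{alias}), $\sum_l|{\cal A}_l(P)|\le\|P\|e^{m(S+o(1))}$, uniformly in $P$. Since $S<0$, (\ref{poisson}) shows that Lemma \ref{correct} applies for large $m$ to the measure with mass $s\phi(x)$ at each $x\in s\Z$, where $s=\alpha/\sqrt m$. This proves (i).

For (ii), the classes $\M$ decrease with $m$, so it suffices to treat $m=\lfloor(\alpha t/2\pi)^2\rfloor$. Let $t\to\infty$ along any sequence, and take $\beta=2\pi\sqrt m/t$, with $\xi$ arbitrary. Choose $\omega$ of degree $2m-2$ as follows. It has simple zeros at all points of ${\cal L}\cap[-b,b]$, and at the next point of ${\cal L}$ if this is needed to make their number even. Its remaining factor is the square of a real polynomial, whose zeros supply the part of $g$ on $b<|x|<a$.

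Let $P=q\omega$, where $q$ is one of
$$
1,\qquad z^2,\qquad (z+y_0)^2,\qquad (z-y_0)^2 .
$$
As $P$ vanishes on ${\cal L}\cap[-b,b]$, (\ref{realline}) bounds the left side of (\ref{poisson}) by $e^{m(\ell+o(1))}$.

We evaluate ${\cal A}_1(P)$ by the saddle point method. By (\ref{saddle}) and Hurwitz's theorem, $m^{-1}\omega'/\omega-z+2\pi i/\beta$ has a zero $z_m\to iy_0$, at which its derivative tends to a negative number. Integrate along the horizontal line through $z_m$. By the strict monotonicity of $V$, the part outside any fixed neighborhood of $z_m$ is exponentially smaller than the value at $z_m$. Laplace's method gives
$$
|{\cal A}_1(\omega)|=e^{m(\ell+S+o(1))},\qquad {\cal A}_1(q\omega)=\bigl(q(iy_0)+o(1)\bigr){\cal A}_1(\omega).
$$
The four values of $q(iy_0)$ have directions $1,-1,i,-i$. So one choice of $q$ makes $\re{\cal A}_1(P)\le-c|{\cal A}_1(\omega)|$. The terms $l\ge2$ are negligible by (\ref{alias}). Since $S>0$, so is the left side of (\ref{poisson}). Therefore, for $X\in\M$,
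$$
EP(X/\sqrt m)=EP(Z/\sqrt m)\le-e^{m\ell}.
$$
On the other hand, $P$ can be negative only between consecutive lattice zeros, and there $|P'|\le e^{Cm}$. Thus $P(x)\ge-e^{Cm}\,{\rm dist}(x,{\cal L})$ on all of $\R$, and
$$
E\,{\rm dist}(X/\sqrt m,{\cal L})\ge e^{-Cm}.
$$
The offset $\xi$ was arbitrary, so (\ref{norm}) and Jensen's inequality give $1-|\varphi_X(t)|\ge e^{-Ct^2}$. The constants in the exponents depend only on bounds for $a$, $|\ell|$, $y_0$ and $\alpha$, which are continuous in $k$. \qed

\noindent{\bf Proof of Theorem \ref{normal}.} In (\ref{smooth}) take $M_n=(2\pi n)^{-1/2}$ and $T=\tau\sqrt m$. The first term then contributes $2\pi/\tau$ to $\alpha_{m,n}$.

Fix $\tau<2$. Use Lemma \ref{below}, together with the Taylor bound $D(t)\le2t^{2m}/(2^mm!)$ for $t\le1$. For large $m$ and $0\le t\le\tau\sqrt m$ we obtain
\begin{equation}\label{low}
D(t)\le e^{-cm}\min(t^3,1),\qquad\rho_X(t)\le e^{-c\min(t^2,1)}.
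\end{equation}
So the integral in (\ref{smooth}) over this range is $O(e^{-cm}n^{-1/2})$, uniformly in $n$. Letting $\tau\uparrow2$ gives $\limsup_m\sup_n\alpha_{m,n}\le\pi$.

In the other direction, suppose that $X\in\M$ and $P(X\notin s\Z)\le\epsilon$. The sum of $n$ independent copies of $X$ falls in $(0,s)$ with probability at most $n\epsilon$, and hence
\begin{equation}\label{hole}
2\Delta_{m,n}\ge\Phi(s/\sqrt n)-\frac12-n\epsilon .
\end{equation}
With Lemma \ref{above} and $\tau\downarrow2$, this gives $\liminf\alpha_{m,n}\ge\pi$ when $\log n=o(m)$. We have proved (a) and one half of (b).

For the other half, suppose that $n\ge e^{\gamma m}$ along a subsequence, with $\gamma>0$. We have
$$
J(2-\theta)=\frac{\theta^2}2+\frac{\theta^3}{12}+O(\theta^4),\qquad J(0+)=\infty .
$$
So we can choose a small $\theta>0$ with $\theta^2\le\gamma/2$, and then $0<\delta<\theta$, such that $J(\theta)$ and $J(2+\delta-\theta)$ both exceed $\theta^2/2$. Put $t'=\theta\sqrt m$. For $|t-2\sqrt m|\le\delta\sqrt m$, Lemma \ref{below} gives
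$$
|\varphi_X(t')|=(1+o(1))e^{-m\theta^2/2},\qquad|\varphi_X(t-t')|=o(e^{-m\theta^2/2}).
$$
By (\ref{norm}), these two numbers differ by at most $\sqrt{2(1-|\varphi_X(t)|)}$. Hence $1-|\varphi_X(t)|\ge e^{-m\theta^2}/8\ge n^{-1/2}/8$. This range of $t$ thus contributes only $O(e^{-c\sqrt n})$ to (\ref{smooth}). Taking $T=(2+\delta)\sqrt m$, we get $\limsup\alpha_{m,n}\le2\pi/(2+\delta)<\pi$ along the subsequence. This proves (b).

Now let $k$ be near $k_*$. If $S(k)<0$, Lemma \ref{lattice}(i) and (\ref{hole}) give
$$
\liminf_m\,\inf_n\alpha_{m,n}\ge\alpha(k).
$$
If $S(k)>0$, take $T=2\pi\sqrt m/\alpha(k)$. Lemma \ref{lattice}(ii) gives $1-\rho_X(t)\ge e^{-\gamma_0m/2}$ for $\sqrt m\le t\le T$ and large $m$, with $\gamma_0$ independent of $k$. For $n\ge e^{\gamma_0m}$ this range again contributes $O(e^{-c\sqrt n})$, while (\ref{low}) covers $t\le\sqrt m$. Therefore
$$
\limsup_m\,\sup_{n\ge e^{\gamma_0m}}\alpha_{m,n}\le\alpha(k).
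$$
Let $k\to k_*$ from both sides to obtain the limits in (c). The inequality $\alpha_*<\pi$ then follows from (a) and (b).

Finally, a lattice law of span $s$ has $|\varphi_X(2\pi/s)|=1$. So Lemma \ref{lattice} and (\ref{low}) also give (d). All our lower bounds used identically distributed summands, which proves the last assertion. \qed

\subsection{Laguerre Polynomials}

Here and in Section \ref{geg} we use the weighted Bernstein and Markov inequalities in the following form \cite{MT00}. If $w$ is a doubling weight on $[-1,1]$, in particular if it is comparable to a Jacobi weight, then every polynomial $Q$ of degree at most $N$ satisfies
\begin{equation}\label{bern}
\int_{-1}^1\left(\frac{\sqrt{1-x^2}}N+\frac1{N^2}\right)|Q'|\,w\,dx\le C\int_{-1}^1|Q|\,w\,dx .
\end{equation}

\begin{corollary}
For the Gamma law with density $w(x)=x^{\lambda-1}e^{-x}/\Gamma(\lambda)$, the first line of (\ref{rates}) holds in the range of $m$ and $n$ given in Theorem \ref{main}.
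\end{corollary}

\pf We verify Condition \ref{cond}. By \cite[(5.1.2)]{Szego}, the function $v(y)=e^{-y^2/2}y^{\lambda-1/2}L_m^{(\lambda-1)}(y^2)$ satisfies
$$
v''+\left(4m+2\lambda-y^2+\frac{1/4-(\lambda-1)^2}{y^2}\right)v=0 .
$$
The coefficient of $v$ is at least $m$ on $[C\eta,\sqrt m]$. By Sturm's comparison theorem, every subinterval of $[0,\sqrt m]$ of length $C'\eta$ contains two positive zeros of $v$. Now
$$
|x'-x|\le2\sqrt x\,|\sqrt{x'}-\sqrt x|+|\sqrt{x'}-\sqrt x|^2 .
$$
So for $A$ large, an interval as in (i) has length at least $C'\eta$ in the variable $y=\sqrt x$. This proves (i).

For (ii), let $B\ge2$ be a large constant, and let $q$ be a Taylor polynomial of $e^{-x}$. With degree $O(m)$, we can arrange that $q$ and $-q'$ both lie between $e^{-x}/2$ and $2e^{-x}$ on $[0,2Bm]$. Transfer (\ref{bern}) to this interval with weight $x^{\lambda-1}$, and apply it to $Qq$. On $[0,Bm]$ the resulting factor in front of the derivative is at least $ch(x)$, and $h$ is bounded. Since $Q'q=(Qq)'-Qq'$, we obtain
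$$
\int_0^{Bm}h|Q'|\,w\,dx\le C\,E|Q(Z)|.
$$
For $x\ge Bm$, expansion of $Q$ in the Legendre polynomials of $[m,2m]$ gives
$$
|Q'(x)|\le(Cx/m)^{2m}\int_m^{2m}|Q|\le(C'x/m)^{2m}E|Q(Z)|,
$$
with $C'$ independent of $B$. For $B$ large this is at most $e^{x/2}E|Q(Z)|$. As $\int he^{x/2}w\,dx$ is bounded, (ii) follows. \qed

For the exponential law the error thus has order $1/(n\sqrt m)$ when $n\le m$, and order $1/(m\sqrt n)$ when $n\ge m$.

\subsection{Charlier and Krawtchouk Polynomials}

For a discrete $Z$ the answer is elementary, because the summands are not required to be integer valued. Let $Z$ be Poisson, or Binomial with at least $m$ trials. The functional $Q\mapsto EQ(Z)$ is positive definite on polynomials of degree at most $2m$. For small $\epsilon$ so is $Q\mapsto E(e^{-\epsilon\partial^2/2}Q)(Z)$, which is therefore given by some random variable. Adding an independent ${\cal N}(0,\epsilon)$ variable to it produces a member of $\M$ with a density.

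Since $Z_1+\cdots+Z_n$ has an atom of mass at least $cn^{-1/2}$, this and the Berry--Esseen theorem give $\Delta_{m,n}\asymp n^{-1/2}$, uniformly over such $m\ge2$. For a Binomial law with fewer than $m$ trials, the moments determine the law and $\Delta_{m,n}=0$.

\subsection{Gegenbauer Polynomials}\label{geg}

The Gegenbauer weights are symmetric Beta densities. Neither symmetry nor the exact form of the density is needed.

\begin{corollary}
Let $Z$ have any density on $[-1,1]$ comparable to $(1+x)^{\lambda-1}(1-x)^{\lambda'-1}$, with $0<\lambda\le\lambda'$. Then the second line of (\ref{rates}) holds in the range of $m$ and $n$ given in Theorem \ref{main}.
\end{corollary}

\pf Condition \ref{cond}(ii) follows from (\ref{bern}). For (i) we use the spacing theorem of \cite{MT10}. For a doubling weight, consecutive points of $-1,x_1,\ldots,x_m,1$ are at most $C/m$ apart in the variable $\theta=\arccos x$. Since
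$$
|\cos\theta'-\cos\theta|\le|\theta'-\theta|\sin\theta+|\theta'-\theta|^2/2,
$$
an interval as in (i) has angular length at least $3C/m$ once $A$ is large. It therefore contains two zeros. \qed

For the three examples singled out in \cite{GR05}, this gives
$$
\begin{array}{lll}
\mbox{arcsine:}&\Delta_{m,n}\asymp m^{-1}n^{-3/2}&\mbox{for }1\le n\le m,\\[1mm]
\mbox{uniform:}&\Delta_{m,n}\asymp m^{-1}n^{-1}&\mbox{for }1\le n\le m^2,\\[1mm]
\mbox{semicircle:}&\Delta_{m,n}\asymp m^{-1}n^{-5/6}&\mbox{for }1\le n\le m^3.
\end{array}
$$
For larger $n$ the order is $m^{-2}n^{-1/2}$ in all three cases. The factor $m^{-2}$ agrees with Wilson's theorem \cite{Wilson} that positive quadrature of degree $m$ for the uniform law needs on the order of $m^2$ equally spaced nodes.

\end{document}
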